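\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\SWW}{\mathcal{SW}}

\begin{document}

\setlength\parskip{0.5em plus 0.1em minus 0.2em}

\title[Free involutions and mapping class groups]{Free involutions and the mapping class groups of irreducible $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the families Bauer--Furuta invariant of a free involution on a simply-connected smooth $4$-manifold in terms of the Seiberg--Witten invariants of the manifold and its quotient. We use this to link two open problems. We construct a sequence of irreducible, simply-connected $4$-manifolds, all homeomorphic to one symplectic $4$-manifold and sharing its Seiberg--Witten invariants, such that any diffeomorphism type occurring infinitely often in the sequence has a non-finitely generated mapping class group. So either an irreducible, simply-connected $4$-manifold can have a non-finitely generated mapping class group, or infinitely many irreducible, simply-connected $4$-manifolds can have the same homeomorphism type and the same non-zero Seiberg--Witten invariants. We do not determine which alternative holds. We also prove that the mapping class group of $2k\, K3 \# (2k-1)(S^2 \times S^2)$ is not finitely generated for any $k \ge 1$.
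\end{abstract}

\maketitle

\section{Introduction}

Throughout, $4$-manifolds are smooth, compact, connected and oriented, and they are closed unless a boundary is indicated. For a simply-connected $4$-manifold $X$, write $M(X)$ for the group of smooth isotopy classes of orientation preserving diffeomorphisms. Let $\Gamma(X)$ be its image in the isometry group of $H^2(X;\Z)$ and let $T(X)$ be the kernel, the Torelli group.

Baraglia \cite{bar1} and Konno \cite{kon} discovered that $M(X)$ need not be finitely generated, something which does not happen for simply-connected manifolds of any other dimension. Further examples were found in \cite{bt,bar2}; see \cite{kon2} for a survey. All of them rest on Ruberman's construction \cite{rub}, in which infinitely many smooth structures become diffeomorphic after a stabilisation. So all of them are reducible. Here $X$ is called \emph{irreducible} if in every connected sum decomposition of $X$, one summand is a homotopy sphere. Irreducible $4$-manifolds can have non-trivial Torelli group \cite{bk2}, and this happens even for $K3$ \cite{kpt}. As far as we know, it is open whether an irreducible, simply-connected $4$-manifold can have a non-finitely generated mapping class group.

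An older problem is whether two irreducible, simply-connected $4$-manifolds with the same homeomorphism type and the same non-zero Seiberg--Witten invariants can fail to be diffeomorphic. Fintushel and Stern found examples with non-trivial fundamental group \cite{fs2} and proposed simply-connected candidates \cite{fs3}. We know of no simply-connected pair that has been distinguished.

Our main result shows that these problems cannot both have a negative answer. Let $\Z_2^\infty$ denote the direct sum of countably many copies of $\Z_2$.

\begin{theorem}\label{thm:main}
Let $n \ge 3$ be odd. There is a sequence $X_0, X_1, X_2, \dots$ of irreducible, simply-connected $4$-manifolds with $b_+ = 4n-1$ and $b_- = 20n-1$ having the following properties.
\begin{itemize}
\item[(1)] $X_0$ is symplectic. For each $m$ there is a homeomorphism $X_m \to X_0$ which identifies the Seiberg--Witten invariants, for suitable homology orientations.
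\item[(2)] If $X$ is diffeomorphic to $X_m$ for infinitely many $m$, then a finite index subgroup of $M(X)$ surjects to $\Z_2^\infty$. In particular, $M(X)$ is not finitely generated.
\end{itemize}
\end{theorem}

Either some diffeomorphism type occurs infinitely often in the sequence, or infinitely many types occur. This gives:

\begin{corollary}\label{cor:alt}
For each odd $n \ge 3$, at least one of the following holds.
\begin{itemize}
\item[(A)] Some irreducible $4$-manifold homeomorphic to $X_0$ has a non-finitely generated mapping class group.
\item[(B)] The symplectic $4$-manifold $X_0$ has infinitely many pairwise non-diffeomorphic irreducible exotic copies, all with the same Seiberg--Witten invariants as $X_0$.
\end{itemize}
\end{corollary}

\begin{remark}
Our aim was to prove (A), and we have fallen short of that. We cannot decide whether any two of the $X_m$ are diffeomorphic, so neither (A) nor (B) is proved here on its own. If (A) holds, then either $T(X)$ or $\Gamma(X)$ is not finitely generated. The latter would contradict a conjecture in \cite{bar1}.
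\end{remark}

The diffeomorphisms we use are free involutions. They are detected by the families Bauer--Furuta invariant $FBF_{\fs}$ of \cite{bar2}, which for us takes values in $\Z_2$ (see Section \ref{sec:fbf}). Our second result computes this invariant. Write $d(\fs)$ for the expected dimension of the Seiberg--Witten moduli space of a spin$^c$-structure $\fs$.

\begin{theorem}\label{thm:inv}
Let $Q$ be a $4$-manifold with $\pi_1(Q) = \Z_2$ and $b_+(Q) = 2a-1 \ge 3$. Let $p : X \to Q$ be the universal cover, $\iota$ the covering involution and $u \in H^2(Q;\Z)$ the element of order $2$. Let $\ft$ be a spin$^c$-structure on $Q$ with $d(\ft) = 0$ and set $\fs = p^*\ft$. Then
\begin{equation}\label{equ:mod2}
SW(X,\fs) = SW(Q,\ft) + SW(Q,\ft+u) \pmod 2.
\end{equation}
If $SW(X,\fs)$ is even, then $FBF_{\fs}(\iota)$ is defined and equals
\begin{equation}\label{equ:formula}
\frac{ SW(X,\fs) - SW(Q,\ft) - SW(Q,\ft+u) }{2} + a \, SW(Q,\ft+u) \pmod 2.
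\end{equation}
Both invariants of $Q$ are taken with the same homology orientation.
\end{theorem}

The last term of (\ref{equ:formula}) drives Theorem \ref{thm:main}. We modify $Q$ so as to create new pairs of basic spin$^c$-structures $\ft$, $\ft+u$ with opposite invariants, while leaving the invariants of $X$ unchanged. When $a$ is odd, the isotopy class of $\iota$ still detects these pairs.

\begin{remark}
Congruences such as (\ref{equ:mod2}) are known \cite{rw,szy}. The closest precedent for (\ref{equ:formula}) is due to Kang, Park and Taniguchi \cite{kpt}. They compute a $Pin(2)$-equivariant families invariant of the covering involution of a branched double cover of a homology sphere, using real Seiberg--Witten theory. In \cite{fs2}, manifolds with equal Seiberg--Witten invariants are distinguished by their covers. In our construction the roles of the cover and the quotient are exchanged.
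\end{remark}

When the covers are known to be diffeomorphic, Theorem \ref{thm:inv} gives non-finite generation outright.

\begin{theorem}\label{thm:spin}
Let $X = 2k\, K3 \# (2k-1)(S^2 \times S^2)$, where $k \ge 1$. Then $M(X)$ is not finitely generated.
\end{theorem}

It was shown in \cite{bar2} that $T(X)$ is not finitely generated for these manifolds. The examples with odd $b_+$ and non-finitely generated $M(X)$ given there are all non-spin.

\subsection{Structure of the paper}

In Section \ref{sec:fbf} we recall the families Bauer--Furuta invariant. In Section \ref{sec:inv} we prove Theorem \ref{thm:inv}. In Section \ref{sec:constr} we construct the manifolds $X_m$ and compute their invariants. In Section \ref{sec:nfg} we prove Theorems \ref{thm:main} and \ref{thm:spin}.

\section{Bauer--Furuta invariants for the mapping class group}\label{sec:fbf}

Let $X$ be a simply-connected $4$-manifold and $\fs$ a spin$^c$-structure with $d(\fs) = 0$. A finite dimensional approximation of the monopole map is an $S^1$-equivariant map $f : S^V \to S^W$ between one-point compactifications of representations, with $\dim V = \dim W + 1$ \cite{bf}. Forgetting the circle action gives a class $BF(X,\fs) \in \pi_1^s$.

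Let $M_+(X) \subseteq M(X)$ be the subgroup which preserves the orientation of maximal positive definite subspaces of $H^2(X;\R)$. It has index at most $2$. Let $M_+(X,\fs)$ be the stabiliser of $\fs$ in $M_+(X)$. For $g \in M_+(X,\fs)$, the mapping torus of $g$ is a family over $S^1$. Its monopole map is approximated by a map $S^{\mathcal V} \to S^{\mathcal W}$ of sphere bundles over $S^1$. The preimage of a generic section of $\mathcal{W}$ is a closed surface $\mathcal{M}$, and
\[
T\mathcal{M} \oplus \mathcal{W} \cong \R \oplus \mathcal{V}.
\]
The virtual bundle $\mathcal{V} - \mathcal{W}$ is orientable and hence stably trivial. A trivialisation gives $\mathcal{M}$ a stable framing, and so a class $FBF_{\fs}(g) \in \pi_2^s \cong \Z_2$. The following is proved in \cite[\S 2.1--2.2]{bar2}.

\begin{proposition}\label{prop:fbf}
Suppose that $BF(X,\fs) = 0$. Then $FBF_{\fs}(g)$ is independent of the trivialisation and of all other choices. Moreover:
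\begin{itemize}
\item[(1)] $FBF_{\fs} : M_+(X,\fs) \to \Z_2$ is a homomorphism.
\item[(2)] $FBF_{h(\fs)}(h g h^{-1}) = FBF_{\fs}(g)$ for any orientation preserving diffeomorphism $h$.
\item[(3)] For fixed $g$, there are only finitely many $\fs$ for which $FBF_{\fs}(g)$ is defined and non-zero.
\end{itemize}
\end{proposition}

We use Pontryagin's description of $\pi_1^s$ and $\pi_2^s$ \cite{pon}. Let $\gamma$ be a stably framed circle, or a simple closed curve on a stably framed surface. Compare the stable framing along $\gamma$ with the one given by the tangent vector of $\gamma$ (and, on a surface, its normal vector). The result is an element $w(\gamma) \in \pi_1(O) = \Z_2$. A framed circle represents $w(\gamma) + 1 \in \pi_1^s$. A framed torus with a basis of simple closed curves $\gamma_1, \gamma_2$ represents
\begin{equation}\label{equ:arf}
( w(\gamma_1) + 1 )( w(\gamma_2) + 1 ) \in \pi_2^s.
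\end{equation}

\section{Free involutions}\label{sec:inv}

In this section we prove Theorem \ref{thm:inv}, whose notation we keep. Since the Euler characteristic and signature double under $p$, we have $b_+(X) = 4a-1$ and $d(\fs) = 0$. The $+1$ and $-1$ eigenspaces of $\iota$ on $H^+(X)$ have dimensions $2a-1$ and $2a$, so $\iota \in M_+(X,\fs)$.

\subsection{The equivariant monopole map}

Pull back a metric and a reference connection from $(Q,\ft)$. Then $\iota$ lifts to an involution of the spinor bundles. Its invariant and anti-invariant sections are the spinors for $\ft$ and $\ft+u$ respectively. The monopole map is equivariant for $G = S^1 \times \langle \iota \rangle$, and we choose a $G$-equivariant finite dimensional approximation $f : S^V \to S^W$. Write
\[
V = V_\R^+ \oplus V_\R^- \oplus V_\C^+ \oplus V_\C^-,
\]
and similarly for $W$. Here $S^1$ acts trivially on the summands labelled $\R$ and by scalar multiplication on those labelled $\C$, and the sign is the eigenvalue of $\iota$. The Dirac operators of $\ft$ and $\ft+u$ both have index $a$, so
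\begin{equation}\label{equ:dims}
\dim_\C V_\C^\pm - \dim_\C W_\C^\pm = a, \qquad \dim W_\R^- - \dim V_\R^- = 2a.
\end{equation}
After a suspension we may assume that $V_\R^-$ and $W_\R^-$ have even dimension. Fix orthogonal complex structures on them, and fix orientations on $V_\R^+$ and $W_\R^+$. All summands are now oriented.

Let $h_\pm = (\pm 1, \iota) \in G$. The $+1$ eigenspace of $h_\pm$ on $V$ is $V_\R^+ \oplus V_\C^\pm$, and the $-1$ eigenspace is $V_\R^- \oplus V_\C^\mp$. The same holds for $W$. By (\ref{equ:dims}), the $-1$ eigenspaces of $h_\pm$ on $V$ and on $W$ have equal dimension. The restrictions of $f$ to the fixed point sets of $h_+$ and $h_-$ are finite dimensional approximations for $(Q,\ft)$ and $(Q,\ft+u)$.

On $V^{S^1}$ the map $f$ is a linear inclusion with cokernel $H^+(X)$. Choose $\zeta \in W_\R^+$ outside its image. Then $f^{-1}(\zeta)$ is compact and disjoint from $V^{S^1}$.

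\begin{lemma}\label{lem:trans}
After a small $G$-equivariant perturbation of $f$, supported away from $V^{S^1}$ and from infinity, $\zeta$ is a regular value of $f$ and of its restrictions to the fixed point sets of $h_\pm$.
\end{lemma}
\begin{proof}
The stabiliser of a point outside $V^{S^1}$ is trivial or is generated by one of $h_\pm$. So the sets $V^{h_\pm} \setminus V^{S^1}$ are disjoint, and the circle $G/\langle h_\pm \rangle$ acts freely on them. We may therefore make $f^{h_\pm}$ transverse to $\zeta$ equivariantly, and extend the perturbation using an invariant cutoff function. The preimage of $\zeta$ in $V^{h_\pm}$ is then a finite union of $S^1$-orbits.

At a point of such an orbit, $df$ preserves the eigenspaces of $h_\pm$. The $-1$ eigenspaces have equal dimension. Adding a small cut-off linear map in a slice makes $df$ an isomorphism between them, without changing $f^{h_\pm}$. Now $f$ is transverse to $\zeta$ near all points with non-trivial stabiliser. Elsewhere $G$ acts freely and ordinary transversality applies.
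\end{proof}

Thus $f^{-1}(\zeta)$ is a finite union of $S^1$-orbits. Say that $N_+$ of them are fixed pointwise by $h_+$, that $N_-$ are fixed pointwise by $h_-$, and that the rest form $N_0$ pairs exchanged by $\iota$. For $v \in f^{-1}(\zeta)$, let $\xi_v$ be the velocity of the circle action at $v$ and define an isomorphism
\[
A_v : V \to W \oplus \R, \qquad A_v(x) = ( df_v(x) , \langle x , \xi_v \rangle ).
\]
The signed count of orbits, with signs given by $A_v$, is $SW(X,\fs)$ (see \cite{bf,bk1}).

If $v$ is fixed by $h_\pm$, then $A_v$ commutes with $h_\pm$. Let $\epsilon(v)$ be its sign on the $+1$ eigenspace and $(-1)^{\delta(v)}$ its sign on the $-1$ eigenspace, where $\delta(v) \in \{0,1\}$. Summing $\epsilon(v)$ over the orbits fixed by $h_+$ gives $SW(Q,\ft)$, and summing over those fixed by $h_-$ gives $SW(Q,\ft+u)$. The two orbits of an exchanged pair have the same sign, because $\iota$ preserves the orientations of $V$ and $W$. Hence (\ref{equ:mod2}) holds, and
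\begin{equation}\label{equ:count}
\frac{ SW(X,\fs) - SW(Q,\ft) - SW(Q,\ft+u) }{2} = N_0 + \sum \delta(v) \pmod 2,
\end{equation}
where the sum runs over the $N_+ + N_-$ fixed orbits. When $SW(X,\fs)$ is even, so is $SW(Q,\ft) + SW(Q,\ft+u)$. In that case the left side of (\ref{equ:count}) does not depend, mod $2$, on the homology orientations of $X$ and $Q$.

\subsection{Framings}

We need an elementary fact about loops of linear maps.

\begin{lemma}\label{lem:loop}
Let $E, E'$ be complex vector spaces and $A : E \to E'$ a real linear isomorphism. The loop $e^{i\pi\theta} A e^{-i\pi\theta}$, $0 \le \theta \le 1$, is trivial in $\pi_1(O)$ if and only if $A$ preserves the complex orientations.
\end{lemma}
\begin{proof}
The class depends only on the path component of $A$. If $A$ is complex linear, the loop is constant. If $A$ is complex conjugation on one coordinate and the identity on the others, the loop makes one full rotation of one plane.
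\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
It remains to prove (\ref{equ:formula}). Assume that $SW(X,\fs)$ is even, so that $N_+ + N_-$ is even.

The framing along an $S^1$-orbit in $f^{-1}(\zeta)$ is given by the loop $z \mapsto z A_v z^{-1}$, $z \in S^1$. Its class in $\pi_1(O)$ is the difference of the complex dimensions of $V_\C^+ \oplus V_\C^-$ and $W_\C^+ \oplus W_\C^-$, which is $2a$. So $w = 0$ on each orbit. There is an even number of orbits, hence $BF(X,\fs) = 0$ and $FBF_{\fs}(\iota)$ is defined.

The monopole map of the mapping torus of $\iota$ is approximated by the mapping torus of $f$. For $\theta \in \R$, let $\rho_\theta$ act on $V$ and $W$ as $e^{i\pi\theta}$ on the summands with superscript $-$, and trivially on the others. Then $\rho_\theta$ commutes with $S^1$, fixes $\zeta$, and satisfies $\rho_1 = \iota$. We use $\rho_\theta$ to trivialise the bundles. The family becomes $f_\theta = \rho_\theta f \rho_\theta^{-1}$, for $\theta \in \R/\Z$, and
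\[
\mathcal{M} = \{ (\theta , \rho_\theta v) \; | \; v \in f^{-1}(\zeta) \}.
\]
This is a union of tori, one for each fixed orbit and one for each exchanged pair. By (\ref{equ:arf}), each torus contributes $w(\gamma) + 1$, where $\gamma$ is any simple closed curve meeting the $S^1$-orbits once.

We take $\gamma(\theta) = (\theta , R_\theta v)$, where $R_\theta$ is the product of $\rho_\theta$ with an element of $S^1$. Then $f_\theta = R_\theta f R_\theta^{-1}$. Frame $T\mathcal{M}$ along $\gamma$ by $\dot\gamma$ and the velocity of the circle action. The resulting isomorphism $\R \oplus V \to \R \oplus (W \oplus \R)$ is block triangular, with diagonal blocks $1$ and $R_\theta A_v R_\theta^{-1}$. So $w(\gamma)$ is the class of the loop $R_\theta A_v R_\theta^{-1}$. There are three cases.

(i) \emph{$v$ is fixed by $h_+$.} Take $R_\theta = \rho_\theta$ for $0 \le \theta \le 1$. This is trivial on the $+1$ eigenspaces of $h_+$ and equals $e^{i\pi\theta}$ on the $-1$ eigenspaces. By Lemma \ref{lem:loop}, $w(\gamma) = \delta(v)$.

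(ii) \emph{$v$ is fixed by $h_-$.} Take $R_\theta = e^{-i\pi\theta} \rho_\theta$ for $0 \le \theta \le 1$, where $e^{-i\pi\theta} \in S^1$. Then $R_1 = h_-$, and $R_\theta$ is trivial on the $+1$ eigenspaces of $h_-$. It acts as $e^{i\pi\theta}$ on $V_\R^-, W_\R^-$ and as $e^{-i\pi\theta}$ on $V_\C^+, W_\C^+$. To apply Lemma \ref{lem:loop} we conjugate the complex structures on $V_\C^+$ and $W_\C^+$. By (\ref{equ:dims}), this multiplies the sign of $A_v$ on the $-1$ eigenspace by $(-1)^a$. Hence $w(\gamma) = \delta(v) + a$.

(iii) \emph{$v$ belongs to an exchanged pair.} Take $R_\theta = \rho_\theta$ for $0 \le \theta \le 2$. Now $\rho_\theta$ is itself a loop on each of $V$ and $W$. These two loops rotate the same number of planes, so $w(\gamma) = 0$.

Adding up the contributions gives
\[
FBF_{\fs}(\iota) = N_0 + \sum \delta(v) + (N_+ + N_-) + a N_- \pmod 2.
\]
We have $N_+ + N_- = 0$ and $N_- = SW(Q,\ft+u)$ mod $2$. So (\ref{equ:formula}) follows from (\ref{equ:count}).
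\end{proof}

\section{Manifolds with the same Seiberg--Witten invariants}\label{sec:constr}

\subsection{The product formula}

For a $4$-manifold $Y$ with $b_+(Y) > 1$ and a reference spin$^c$-structure $\ft_0$, set
\[
\SWW(Y) = \sum_{h \in H^2(Y;\Z)} SW(Y , \ft_0 + h) \, e^h \in \Z[ H^2(Y;\Z) ].
\]
We write $\doteq$ for equality up to a factor $\pm e^h$, and we identify tori with their Poincar\'e duals. Let $E(k)^\circ$ be the complement of a tubular neighbourhood of a regular fibre $F$ in the elliptic surface $E(k)$, $k \ge 1$. It is simply-connected.

\begin{proposition}\label{prop:product}
Let $b_+(Y) > 1$. Suppose that $Y$ is cut into pieces by disjoint separating $3$-tori, and that $H^2(Y;\R)$ restricts non-trivially to each of these $3$-tori. Suppose that each piece is either some $E(k)^\circ$, or is $S^1 \times C$ with $C$ the exterior of a link $L \subset S^3$ having $r \ge 2$ components. Then, up to $\doteq$, $\SWW(Y)$ is the product of
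\begin{itemize}
\item a factor $(1 - e^F)^{k-1}$ for each piece $E(k)^\circ$,
\item a factor $\Delta_L( e^{T_1} , \dots , e^{T_r} )$ for each piece $S^1 \times C$.
\end{itemize}
Here $\Delta_L$ is the Alexander polynomial and $T_j$ is the product of $S^1$ with the $j$-th meridian.
\end{proposition}

This is Taubes' product formula \cite[\S 2]{tau}, combined with the relative invariants computed in \cite{mt,fs1}. We use Taubes' statement for spin$^c$-structures rather than for their Chern classes, since the latter do not distinguish $\ft$ from $\ft+u$.

\subsection{A sequence of links}

Let $L_0$ be the Hopf link. For $m \ge 1$, draw the Hopf link as the closure of the $2$-strand braid $\sigma^{2m+2} \sigma^{-2m}$. Let $K_1$ be the component containing the innermost closing arc and $K_2$ the other component. Insert a full twist between the innermost closing arc and the adjacent arc of $K_1$ which joins the two twist regions. Call the resulting link $L_m = K_1 \cup K_2$. The linking number is $1$ and $K_2$ is unknotted.

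\begin{lemma}\label{lem:alex}
Let $x,y$ correspond to the meridians of $K_1, K_2$. For $m \ge 1$, the symmetrised Alexander polynomial of $L_m$ is
\[
\Delta_m(x,y) = 1 + (1-y) P_m(x,y),
\]
where $P_m \in \Z[x^{\pm 1}, y^{\pm 1}]$ and the term of highest degree in $P_m(x,1)$ is $\pm x^m$.
\end{lemma}
\begin{proof}
We use the standard properties of the Conway potential function \cite{har}. Put $s^2 = x$ and $r^2 = y$. The closure of $\sigma^{2j}$ has potential function
\[
[j] = \frac{ (sr)^j - (sr)^{-j} }{ sr - (sr)^{-1} }.
\]
Changing one crossing of the inserted twist gives the Hopf link. Smoothing that crossing gives the connected sum, along $K_2$, of the closures of $\sigma^{2m+2}$ and $\sigma^{-2m}$. The skein relation and the connected sum formula give
\[
\Delta_m = 1 \pm (s - s^{-1})(r - r^{-1}) [m+1][m].
\]
So we may take
\[
P_m = \pm (xy)^{-m} (1-x) \Big( \sum_{j=0}^{m} (xy)^j \Big) \Big( \sum_{j=0}^{m-1} (xy)^j \Big). \qedhere
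\]
\end{proof}

We also set $P_0 = 0$ and $\Delta_0 = 1$. Let $C_m$ be the exterior of $L_m$. Each boundary torus of $C_m$ includes by an isomorphism on first homology. So the meridians $x,y$ give a basis for the first homology of either boundary torus. There is a map $C_m \to C_0 = T^2 \times [0,1]$ which is a diffeomorphism on the boundary and preserves these bases. Its first component realises the abelianisation of $\pi_1(C_m)$, and its second is a function equal to $0$ and $1$ on the two boundary tori. This map is an isomorphism on homology.

\subsection{The construction}

Let $C$ be the exterior of the Whitehead link $J_1 \cup J_2$, with meridians $\mu_j$ and longitudes $\lambda_j$. Write $\beta$ for the circle factor of $S^1 \times C$. Define
\[
Z_k = E(k)^\circ \cup (S^1 \times C),
\]
gluing along the boundary component belonging to $J_1$. The fibre is identified with $\beta \times \mu_1$, and the meridian of the fibre with $\pm\lambda_1$. The group $\pi_1(Z_k)$ is obtained from $\pi_1(S^1 \times C)$ by killing $\beta, \mu_1, \lambda_1$. Since $J_2$ is unknotted and the linking number is zero, $\pi_1(Z_k) \cong \Z$ is generated by $\mu_2$, and $\beta, \lambda_2$ are null-homotopic in $Z_k$.

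Write $z$ for the circle factor of $S^1 \times C_m$. Fix an odd $n \ge 3$ and define
\[
Q_m = Z_1 \cup (S^1 \times C_m) \cup Z_{n-1}.
\]
Here $Z_1$ is attached to the boundary component belonging to $K_1$, and $Z_{n-1}$ to the one belonging to $K_2$, by the linear maps
\begin{align*}
\partial Z_1 : & \quad (\beta , \mu_2 , \lambda_2) \mapsto (x , z , \pm y), \\
\partial Z_{n-1} : & \quad (\beta , \mu_2 , \lambda_2) \mapsto (x - 2z , z , \pm y).
\end{align*}
The signs are chosen so that the orientations match. Let $F$ and $F'$ be the fibre classes of the two elliptic pieces, and let $t$ and $u$ be the classes of $z \times x$ and $z \times y$. The map $C_m \to C_0$ extends by the identity to a map $Q_m \to Q_0$, which is an isomorphism on homology. We use it to identify the cohomology groups of $Q_m$ and $Q_0$. This identification preserves $F, F', t, u$.

\begin{lemma}\label{lem:top}
The following holds.
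\begin{itemize}
\item[(1)] $\pi_1(Q_m) \cong \Z_2$ is generated by $z$, and $\pi_1(C_m)$ maps to it trivially.
\item[(2)] $b_+(Q_m) = 2n-1$ and $b_-(Q_m) = 10n-1$.
\item[(3)] $u$ is the element of order $2$ in $H^2(Q_m;\Z)$.
\item[(4)] $Q_0$ has a symplectic form $\omega$ for which $F, F', t$ have non-zero area.
\end{itemize}
\end{lemma}
\begin{proof}
(1) The map $\pi_1(\partial Z_k) \to \pi_1(Z_k)$ is surjective with kernel generated by $\beta, \lambda_2$. So attaching $Z_1$ kills the meridian and longitude of $K_1$. This kills $\pi_1(C_m)$, because $K_2$ is unknotted and the linking number is $1$. Attaching $Z_{n-1}$ then kills $2z$.

(2) By additivity, the Euler characteristic is $12n$ and the signature is $-8n$.

(3) It suffices to consider $Q_0 = Z_1 \cup_{T^3} Z_{n-1}$. Let $z^*, x^*, y^*$ be the basis of $H^1(T^3;\Z)$ dual to $z,x,y$. The generators of $H^1(Z_1;\Z)$ and $H^1(Z_{n-1};\Z)$ restrict to $z^*$ and $z^* + 2x^*$. So the Mayer--Vietoris coboundary sends $x^*$ to an element of order $2$. The class $x^*$ is dual in $T^3$ to $z \times y$, so this element is $u$.

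(4) The Whitehead link is fibred, and the boundary of a fibre consists of the two longitudes. So $0$-surgery on it yields a fibred $3$-manifold $M$ in which the cores of the surgery tori are sections. Then $S^1 \times M$ is symplectic, and the products of $S^1$ with these cores are symplectic tori \cite{fs1}. We are free to rescale the form and to reverse its sign on the base or on the fibre. Now $S^1 \times C$ is the complement of these two tori, and their meridians are $\lambda_1, \lambda_2$. All our gluing maps match meridians with meridians. Hence $Q_0$ is a symplectic sum \cite{gom1} of $E(1)$, two copies of $S^1 \times M$ and $E(n-1)$, along tori in the classes $\pm F, \pm t, \pm F'$.
\end{proof}

We orient the tori so that $F, F', t$ have positive area. This does not affect $\Delta_m(e^t,e^u)$, since $\Delta_m$ is symmetric and $u = -u$. Each $3$-torus in the decomposition of $Q_m$ contains a torus in one of these three classes. So Proposition \ref{prop:product} applies to $Q_m$, and also to its double cover.

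Let $p : X_m \to Q_m$ be the universal cover and $\iota_m$ the covering involution. Then $b_+(X_m) = 4n-1$ and $b_-(X_m) = 20n-1$. The piece $S^1 \times C_m$ is covered by another copy of $S^1 \times C_m$, by doubling the circle factor. So the lift $X_m \to X_0$ of $Q_m \to Q_0$ is again an isomorphism on homology. We use it to identify $H^2(X_m;\Z)$ with $H^2(X_0;\Z)$. By Freedman's theorem \cite{fre}, this isometry is realised by a homeomorphism.

\begin{proposition}\label{prop:same}
Under this identification, $X_m$ and $X_0$ have the same Seiberg--Witten invariants, up to an overall sign. Each $X_m$ is irreducible.
\end{proposition}
\begin{proof}
The preimage of $Z_k$ consists of two copies of $E(k)^\circ$ and a piece $S^1 \times \widetilde{C}$. Here $\widetilde{C}$ is the exterior of the preimage of the Whitehead link in the double cover of $S^3$ branched over the unknot $J_2$. So $\widetilde{C}$ is the exterior of a three-component link in $S^3$.

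Apply Proposition \ref{prop:product} to $X_m$. The only factor which depends on $m$ is $\Delta_m( e^{p^*t} , e^{p^*u} )$. Since $H^2(X_m;\Z)$ is torsion-free, $p^*u = 0$. By Lemma \ref{lem:alex}, this factor is $1$. Hence $\SWW(X_m) \doteq \SWW(X_0)$.

The manifold $X_0$ is symplectic, so these invariants are non-zero \cite{tau1}. As functions of the Chern class they agree up to sign and translation. Both sets of basic classes are finite, non-empty and invariant under $c \mapsto -c$. So the translation is zero.

By Proposition \ref{prop:product}, the difference of two basic classes lies in the span of the tori contained in the splitting $3$-tori. Any two such tori can be made disjoint, so every such difference has square zero. Suppose that $X_m = Y_1 \# Y_2$. Since the invariants are non-zero, one summand, say $Y_2$, has $b_+ = 0$. If $b_2(Y_2) > 0$, then Donaldson's theorem and the blow-up formula give two basic classes whose difference has square $-4$ (see \cite{kmt}). This is impossible, so $Y_2$ is a homotopy sphere.
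\end{proof}

\subsection{The covering involutions}

Set $\kappa = F + (n-1)F' + 2t$.

\begin{proposition}\label{prop:detect}
The classes $p^*\kappa$ and $p^*t$ lie in the real span of the basic classes of $X_0$. For all large $m$, there is a spin$^c$-structure $\fs_m$ on $X_m$ with
\[
c(\fs_m) = p^*( \kappa + 2mt ), \quad d(\fs_m) = 0, \quad SW(X_m,\fs_m) = 0, \quad FBF_{\fs_m}(\iota_m) = 1.
\]
\end{proposition}
\begin{proof}
The Alexander polynomial of the Whitehead link is $(1-x)(1-y)$. On both sides of $Q_m$, the torus $\beta \times \mu_2$ has class $\pm t$. By Proposition \ref{prop:product} and Lemma \ref{lem:alex}, we can choose the reference spin$^c$-structure $\ft_0$ and the homology orientation so that
\begin{equation}\label{equ:swq}
\SWW(Q_m) = R + (1 - e^u) \, R \, P_m(e^t,e^u),
\end{equation}
where
\[
R = (1 - e^F)(1 - e^{F'})^{n-1}(1 - e^t)^2.
\]

Let $H = H^2(Q_m;\Z)/\langle u \rangle$, a free abelian group, and let a bar denote the image in $\Z_2[H]$. By (\ref{equ:swq}), the sum $SW(Q_m , \ft_0 + h) + SW(Q_m , \ft_0 + h + u)$ is odd exactly when $h$ lies in the support of $\overline{R}$. This support is non-empty and symmetric about $\kappa/2$. By charge conjugation, the corresponding Chern classes $c(\ft_0) + 2h$ form a set which is symmetric about $0$. Therefore $c(\ft_0) = -\kappa$ in $H$.

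The classes $F, F', t$ span an isotropic subspace, and $2\chi(Q_m) + 3\sigma(Q_m) = 0$. So $d(\ft_0 + h) = 0$ for every $h$ in their span. By (\ref{equ:mod2}), $p^*(2h - \kappa)$ is a basic class for each $h$ in the support of $\overline{R}$. The Newton polytope of $\overline{R}$ is the Minkowski sum of segments in the directions $F, F', t$. So $p^*F$, $p^*F'$ and $p^*t$ lie in the span of the basic classes. This proves the first statement.

Now let $m \ge 1$ and $h = \kappa + mt$. Among the exponents of $R$, the class $\kappa$ is the unique one of greatest $\omega$-area. So $e^h$ and $e^{h+u}$ do not occur in $R$, and their coefficients in (\ref{equ:swq}) come from the second term. That term changes sign on multiplication by $e^u$. Hence
\[
SW(Q_m , \ft_0 + h) = -SW(Q_m , \ft_0 + h + u).
\]
Mod $2$, either side is the coefficient of $e^h$ in $\overline{R} \cdot \overline{P_m(e^t,1)}$. By Lemma \ref{lem:alex}, $e^h$ is the term of greatest area in this product. So both invariants are odd.

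Let $\fs_m = p^*(\ft_0 + h)$, so that $c(\fs_m) = p^*(\kappa + 2mt)$. Since $p^*t \ne 0$ and $X_0$ has finitely many basic classes, Proposition \ref{prop:same} gives $SW(X_m,\fs_m) = 0$ for all large $m$. Apply Theorem \ref{thm:inv} with $a = n$. The first term of (\ref{equ:formula}) is zero. The second is odd, because $n$ is odd.
\end{proof}

\section{Non-finitely generated mapping class groups}\label{sec:nfg}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Irreducibility and part (1) follow from Lemma \ref{lem:top} and Proposition \ref{prop:same}. We prove (2).

For a simply-connected $4$-manifold $Y$ with $b_+(Y) > 1$, let $U(Y) \subseteq H^2(Y;\R)$ be the span of the basic classes. Give it the norm whose unit ball is their convex hull. Orientation preserving diffeomorphisms preserve this normed space. By Propositions \ref{prop:same} and \ref{prop:detect}, $c(\fs_m)$ lies in $U(X_m)$ and its norm tends to infinity with $m$.

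Suppose that $X$ is diffeomorphic to $X_m$ for all $m$ in an infinite set $I$. We may assume that each $m \in I$ is large enough for Proposition \ref{prop:detect} to apply. The diffeomorphisms $X_m \to X$ induce the same orientation on $X$, since the signature is non-zero. Use them to transport $\iota_m$ and $\fs_m$ to $X$. We obtain elements $g_m \in M_+(X)$ of order at most $2$, and spin$^c$-structures on $X$ which we still call $\fs_m$, such that
\[
g_m(\fs_m) = \fs_m, \qquad FBF_{\fs_m}(g_m) = 1.
\]
The classes $c(\fs_m)$ lie in $U(X)$ and are unbounded.

The group $M(X)$ permutes the basic classes, so it acts on $U(X)$ through a finite group. After shrinking $I$ to an infinite subset, we may assume that the $\fs_m$ are distinct and that all the $g_m$ act on $U(X)$ by the same linear map $\tau$, with $\tau^2 = 1$. Let $\Lambda \subseteq M_+(X)$ be the subgroup of elements which act on $U(X)$ as $1$ or $\tau$. It has finite index in $M(X)$. Every $c(\fs_m)$ is fixed by $\tau$, so $\Lambda$ fixes every $\fs_m$. By Proposition \ref{prop:fbf} (1) and (3), there is a homomorphism
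\[
\Phi = \bigoplus_{m \in I} FBF_{\fs_m} : \Lambda \to \bigoplus_{m \in I} \Z_2.
\]
The $m$-th coordinate of $\Phi(g_m)$ is $1$. So the image of $\Phi$ is infinite, and is therefore isomorphic to $\Z_2^\infty$. A finite index subgroup of a finitely generated group is finitely generated. Hence $M(X)$ is not finitely generated.
\end{proof}

The free involutions in the next proof are of the kind considered by Ue \cite{ue}.

\begin{proof}[Proof of Theorem \ref{thm:spin}]
For odd $q \ge 1$, let $Y_q$ be obtained from $E(2k)$ by a logarithmic transform of multiplicity $q$. It is spin and homeomorphic to $Y_1$. Its canonical class $K_q$ has square zero, has Seiberg--Witten invariant $\pm 1$, and is $(2k-1)q - 1$ times a primitive class.

Let $B$ be the quotient of $S^2 \times S^2$ by the product of the antipodal maps. It is a rational homology sphere with fundamental group $\Z_2$. The universal cover of $Y_q \# B$ is $Y_q \# Y_q \# (S^2 \times S^2)$, which is diffeomorphic to $X$ by \cite{gom2}. The covering involution exchanges the two copies of $H^2(Y_q;\Z)$, and acts on $H^2(S^2 \times S^2;\Z)$ in a way that does not depend on $q$. By \cite{wall}, $\Gamma(X)$ is the full isometry group of $H^2(X;\Z)$. So, having fixed isometries $H^2(Y_q;\Z) \cong H^2(Y_1;\Z)$, we can identify the covers with $X$ compatibly with them. The covering involutions then become elements $g_q \in M(X)$ which all act in the same way on cohomology. In particular $g_q g_1^{-1} \in T(X)$.

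Let $\fs_q$ be the spin$^c$-structure on $X$ with Chern class $(K_q , K_q , 0)$. Taking the connected sum with $B$, using either of its spin$^c$-structures, does not change Seiberg--Witten invariants \cite{kmt,bau}. The invariants of $X$ vanish, and $a = 2k$ is even. So Theorem \ref{thm:inv} gives $FBF_{\fs_q}(g_q) = 1$. For large $q$, the class $K_q$ is too divisible to be a basic class of $Y_1$, and the same theorem gives $FBF_{\fs_q}(g_1) = 0$. Thus $FBF_{\fs_q}$ is non-zero on $T(X)$ for all large odd $q$.

Suppose that $M(X)$ is finitely generated. The arithmetic group $\Gamma(X)$ is finitely presented \cite{bs}. So $T(X)$ is generated by the conjugates in $M(X)$ of finitely many elements. By Proposition \ref{prop:fbf}, the spin$^c$-structures $\fs$ for which $FBF_{\fs}$ is defined and non-zero on $T(X)$ then lie in finitely many $\Gamma(X)$-orbits. This is impossible, because the divisibility of $c(\fs_q)$ tends to infinity.
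\end{proof}

\end{document}
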